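\documentclass[onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tm}{\overline{T}}

\begin{document}
\title{Recurrence times of the Lieb-Liniger model at weak, strong, and generic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recurrence time of a many-body system is expected to be double exponential in the particle number $N$, yet perturbation theory predicts polynomial, state-independent recurrence times for the Lieb-Liniger model.
We prove that both behaviors occur.
At weak coupling, the predicted recurrence holds uniformly on the whole Hilbert space.
At strong coupling $c$, for unit density and bounded momenta, we enlarge the range of polynomial recurrence from $c\gtrsim N^3$ to $c\gg N^{7/3}$.
At fixed total momentum we enlarge it to $c\gg N$, and show that this threshold is sharp.
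Beyond perturbation theory, we prove for every $N$ and all but countably many $c$ that the energies are algebraically independent, apart from Galilean and reflection symmetry.
As a result, the mean recurrence time of a thermal pure state is double exponential in $N$, although the model is integrable.
For almost every $c$, we also obtain the exact exponent with which the first recurrence time of a finite superposition diverges with the required accuracy.
\end{abstract}
\maketitle

\section{Introduction}

An isolated quantum system with a discrete spectrum eventually comes back close to its initial state~\cite{Bocchieri}.
The time needed for this return measures how irreversible equilibration is.
If $W$ energy levels are populated and their phases evolve independently, one expects a time exponential in $W$, and thus double exponential in the number of particles $N$~\cite{Peres}.
Campos Venuti~\cite{Venuti} and Riddell, Pagliaroli, and Alhambra~\cite{Riddell} obtained such estimates for the mean recurrence time, assuming the absence of resonances among the levels.
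Kotowski and Oszmaniec~\cite{Kotowski} proved a general upper bound on the first recurrence time, and showed that it is tight for independent random energies.
Lee, Pilatowsky-Cameo, and Choi~\cite{Lee} proved the absence of resonances for almost every local spin Hamiltonian, with all local couplings varied independently.
None of these lower bounds can be applied directly to a given model with a single coupling constant.
For free fermions the assumption fails, and the mean recurrence time is estimated to be only exponential in $N$~\cite{Venuti}.

The Lieb-Liniger (LL) model~\cite{Lieb} is a natural test case.
It is interacting but integrable, and it describes the one-dimensional Bose gases in which recurrences have been observed~\cite{Rauer}.
Kaminishi, Sato, and Deguchi~\cite{KSD} determined its recurrence times in the free and impenetrable limits.
Kaminishi and Mori~\cite{KM} then argued perturbatively that, on a ring of length $L$, a generic state recurs near $\pi L/c$ for small coupling $c$, and at a time of order $L^3c$ for large $c$.
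Their argument assumes that the neglected terms fluctuate little in the initial state.
It leaves open how far polynomial recurrence extends, and what happens at intermediate coupling.

In this paper we address both questions rigorously.
Our main result is the complete list of resonances of the LL model, for every $N$ and all but countably many $c$.
The tool is Ax's functional version of Schanuel's conjecture~\cite{Ax}.
Schanuel-type arguments have been used before for the spectra of metric graphs~\cite{Kurasov} and for solutions of the Lambert and Kepler equations~\cite{Jaoui}.
The additional step needed here is to show that essentially different Bethe states never share a momentum difference.

Section~\ref{sec:model} defines the model and the recurrence times.
Section~\ref{sec:weak} proves the weak-coupling recurrence in operator norm, eq.~(\ref{eq:weak}).
Section~\ref{sec:strong} gives strong-coupling recurrences in a wider range than Ref.~\cite{KM}, eqs.~(\ref{eq:fixedK}) and (\ref{eq:allK}), and the converse, eq.~(\ref{eq:sharp}).
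Section~\ref{sec:generic} classifies the resonances, eq.~(\ref{eq:resonance}), and evaluates the mean and first recurrence times, eqs.~(\ref{eq:mean}) and (\ref{eq:first}).
Section~\ref{sec:thermal} derives the double-exponential law for thermal states, eq.~(\ref{eq:thermal}).

\section{Model and recurrence times}
\label{sec:model}

We consider $N\geq2$ bosons on a ring of length $L$, with density $\rho=N/L$ and Hamiltonian
\beq
H=-\sum_{j=1}^N\frac{\partial^2}{\partial q_j^2}+2c\sum_{j>l}\delta(q_j-q_l),\qquad c>0.
\eeq
For a vector $u$ we write $u_{jl}=u_j-u_l$, and $|u|$ is its Euclidean norm.
The distance from $x$ to the nearest integer is $\|x\|_{\mathbb Z}$.

For Bethe quantum numbers $I_1<\dots<I_N$ in $\mathbb{Z}+(N+1)/2$, the equations
\beq
Lk_j+2\sum_l\arctan\frac{k_{jl}}{c}=2\pi I_j
\label{eq:Bethe}
\eeq
have a unique real solution~\cite{Yang}.
The corresponding eigenstates $|I\rangle$ form an orthonormal basis~\cite{Dorlas}.
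Their energy is $E_I=|k|^2$, and their momentum is $P=2\pi K/L$ with $K=\sum_jI_j\in\mathbb Z$.
The ground state has $I_j^{\rm G}=j-(N+1)/2$~\cite{Lieb}.

The Jacobian of the left side of eq.~(\ref{eq:Bethe}) is $L$ times the identity plus a graph Laplacian with weights in $(0,2/c]$.
Its eigenvalues lie between $L$ and $\ell=L+2N/c$.
Hence $k$ is real analytic in $c>0$, and
\beq
\frac{2\pi}{\ell}|I|\leq|k(I)|\leq\frac{2\pi}{L}|I|,\qquad
|k(I)-k(J)|\leq\frac{2\pi}{L}|I-J|.
\label{eq:Lip}
\eeq
Subtracting two of the equations (\ref{eq:Bethe}) gives
\beq
0<k_{jl}<\frac{2\pi}{L}I_{jl}=\lim_{c\to\infty}k_{jl}\qquad(j>l).
\label{eq:diff}
\eeq

The centered momenta $y_j=k_j-P/N$ solve eq.~(\ref{eq:Bethe}) with $I_j$ replaced by $\tilde I_j=I_j-K/N$.
We say that two states belong to the same \textit{family} if their sets of quantum numbers are related by an integer shift, possibly combined with the reflection $I\to-I$.
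For a state in the family $a$,
\beq
E_I=\frac{P^2}{N}+U_a,\qquad U_a=|y|^2=\frac1N\sum_{j>l}k_{jl}^2.
\label{eq:internal}
\eeq
The internal energy $U_a$ is common to the whole family, and $L^2U_a$ depends on $c$ and $L$ only through $cL$.
By eq.~(\ref{eq:diff}), it is not constant in $c$.

An initial state $\sum_IC_I|I\rangle$ with weights $w_I=|C_I|^2$ has the fidelity
\beq
\F(t)=\Big|\sum_Iw_Ie^{-iE_It}\Big|^2.
\eeq
If all populated phases lie in an arc of length $\phi<\pi$, then $\F\geq\cos^2(\phi/2)$.
We use the threshold $0.9$ of Ref.~\cite{KM}, and count one recurrence each time $\F$ reaches $0.9$ after having fallen to $1/2$.
With $n(\tau)$ recurrences in $[0,\tau]$, the \textit{mean recurrence time} $\Tm$ is the long-time value of $\tau/n(\tau)$.
All our bounds on $\Tm$ hold for both the lower and the upper limit.
The \textit{first recurrence time} $T(\epsilon)$ is the first time at which $\F\geq1-\epsilon$ after $\F$ has fallen to $1/2$.
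Finally, a \textit{common recurrence} of a subspace is a time $t\geq\rho^{-2}$ at which $\F(t)\geq0.9$ for every state in that subspace.
The cutoff $\rho^{-2}$ serves to exclude the initial decay.

\section{Weak-coupling regime}
\label{sec:weak}

\subsection{Energy spectrum with a uniform error bound}

We assume $cLN^2\leq1$, and use units with $L=1$ during the derivation.
The free momenta $p_j=2\pi(I_j-I_j^{\rm G})$ are nondecreasing multiples of $2\pi$.
With $\delta=k-p$, eq.~(\ref{eq:Bethe}) is equivalent to $\delta_j=2\sum_{l\neq j}\arctan(c/k_{jl})$.
Thus, for any vector $u$,
\beq
\delta\cdot u=2\sum_{j>l}u_{jl}\arctan\frac{c}{k_{jl}}.
\label{eq:pairing}
\eeq
In particular, $\delta\cdot k\leq cN^2$ and $\delta\cdot p\geq0$, so $|\delta|^2\leq cN^2\leq1$.
It follows that $k_{jl}\geq p_{jl}/2\geq\pi$ whenever $p_{jl}>0$.

We also need to bound the smallest gap $s=k_{j+1}-k_j$.
The $N$ intervals $[k_{jl},k_{jl}+s]$, $1\leq l\leq N$, do not overlap, and the derivative of $\arctan$ decreases with the distance from the origin.
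Subtracting the equations for $j+1$ and $j$ therefore gives $2\pi\leq s+4\arctan(Ns/2c)$.
Hence
\beq
s\geq4\arctan\frac{2c}{Ns}\geq\pi\min\Big(1,\frac{2c}{Ns}\Big).
\eeq
In either case $s^2\geq c/N$, and so $\sum_{j>l}k_{jl}^{-2}\leq2N/s^2\leq2N^2/c$.

Now apply eq.~(\ref{eq:pairing}) to $E_I-|p|^2=\delta\cdot(k+p)$, and use $0\leq x-\arctan x\leq x^3/3$ for $x\geq0$.
Replacing each arctangent by its argument costs at most $2c^3\sum_{j>l}k_{jl}^{-2}\leq4c^2N^2$.
What remains is
\beq
2c\sum_{j>l}\Big(1+\frac{p_{jl}}{k_{jl}}\Big)
=2c[N(N-1)-M]-2c\sum_{p_{jl}>0}\Big(\frac{\delta_{jl}}{p_{jl}}-\frac{\delta_{jl}^2}{p_{jl}k_{jl}}\Big),
\eeq
where $M$ is the number of pairs with equal free momenta.
The terms quadratic in $\delta$ sum to at most $N|\delta|^2\leq cN^3$.
The linear terms sum to $\delta\cdot u$, with $u_j=\sum_{l:\,p_l\neq p_j}1/p_{jl}$.
Here $|u_j|\leq N/2\pi$, and $u_{jl}=0$ if $p_j=p_l$, so eq.~(\ref{eq:pairing}) gives $|\delta\cdot u|\leq cN^3$.
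Restoring $L$, we have for every eigenstate
\beq
\Big|E_I-|p|^2-\frac{2c}{L}[N(N-1)-M]\Big|\leq6c^2N^3.
\label{eq:Eweak}
\eeq
The first-order term is that of Ref.~\cite{KM}.

\subsection{Evaluation of the recurrence time}

At multiples of $L^2/2\pi$, the phase $|p|^2t$ is a multiple of $2\pi$.
The same holds for the first-order phase at $t=\pi L/c$.
Let $T_w$ be the multiple of $L^2/2\pi$ closest to $\pi L/c$.
Modulo $2\pi$, the phase $E_IT_w$ is then at most $cLN^2/2\pi+6c^2N^3T_w$ in absolute value.
The time $L^2/2\pi$ is treated in the same way.
We conclude that, \textit{for $cLN^2\leq1$ and on the whole $N$-particle Hilbert space,}
\beq
\|e^{-iHT_w}-1\|\leq20\,cLN^3,\qquad \|e^{-iHL^2/2\pi}-1\|\leq cLN^2.
\label{eq:weak}
\eeq
The first bound replaces the state-dependent assumptions of Ref.~\cite{KM} by the single condition $cLN^3\ll1$.
The second shows that an earlier common recurrence occurs under the weaker condition $cLN^2\ll1$.

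\section{Strong-coupling regime}
\label{sec:strong}

\subsection{Energy spectrum with a uniform error bound}

Linearizing the arctangent gives the known hard-rod spectrum~\cite{Lieb,KM},
\beq
E_I^{\rm rod}=\Big(\frac{2\pi}{\ell}\Big)^2\big(|I|^2+\alpha K^2\big),\qquad
\alpha=\frac{\ell^2/L^2-1}{N}.
\eeq
We keep this expression whole instead of expanding it in $1/c$.
Put $h(x)=x-\arctan x$ and $y^0=2\pi\tilde I/\ell$.
The exact equations read $y_j-y_j^0=(2/\ell)\sum_lh(y_{jl}/c)$, so
\beq
E_I-E_I^{\rm rod}=|y|^2-|y^0|^2=\frac2\ell\sum_{j>l}(y_{jl}+y_{jl}^0)\,h(y_{jl}/c).
\eeq
By eq.~(\ref{eq:diff}), for all $c>0$,
\beq
0\leq E_I-E_I^{\rm rod}\leq\frac{4}{3\ell c^3}\sum_{j>l}\Big(\frac{2\pi I_{jl}}{L}\Big)^4.
\label{eq:rod}
\eeq

\subsection{Evaluation of the recurrence time}

In the rest of this section $L=N$, $c\geq1$, and $N\to\infty$.
Let $\B$ be the span of the states with all $|I_j|\leq N$, that is, with momenta up to about twice the Fermi momentum.
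Let $\B_K$ be its subspace with a given $K$.
On $\B$, the error in eq.~(\ref{eq:rod}) is $O(N/c^3)$.

At fixed $K$, the values of $|I|^2$ differ by even integers.
Indeed, $|I|^2\equiv K\pmod 2$ for odd $N$, while each $I_j^2-1/4$ is even for even $N$.
All hard-rod phases thus coincide at $t=\ell^2/4\pi$, and the true phases lie in an arc of length $O(N^3/c^3)$.
Therefore \textit{every state in $\B_K$ satisfies}
\beq
\F(T_s)\geq1-O\big((N/c)^6\big),\qquad T_s=\frac{(L+2N/c)^2}{4\pi},
\label{eq:fixedK}
\eeq
and $T_s$ is a common recurrence when $c/N\to\infty$.

On the whole of $\B$, the values of $|I|^2$ differ by integers, and $K^2\leq N^4$.
Dirichlet's theorem gives an integer $1\leq q\leq20N^4$ with $\|q\alpha\|_{\mathbb Z}\leq1/(20N^4)$.
At $t=q\ell^2/2\pi$, all phases lie in an arc of length $\pi/10+O(N^7/c^3)$.
Hence
\beq
c/N^{7/3}\to\infty\quad\Longrightarrow\quad\text{$\B$ has a common recurrence at a time $O(N^6)$.}
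\label{eq:allK}
\eeq

For comparison, Ref.~\cite{KM} requires the fluctuation of the $1/c$ correction to the energy to be $O(L^{-2})$.
That fluctuation reaches the order $N/c$ already in $\B_0$.
The criterion of Ref.~\cite{KM} thus covers all of $\B_0$ or $\B$ only for $c\gtrsim N^3$, and it gives a time of order $N^3c$.

\subsection{Sharpness of the threshold}

We now show that the condition $c\gg N$ cannot be relaxed.
Suppose that $N^\eta\leq c=o(N)$ for some fixed $\eta>0$.
We construct energy differences in $\B_0$ on every polynomially small scale.

Put $z=1/c$, $x_j=2\pi I_j/N$, and $\mu_s=N^{-1}\sum_jx_j^s$.
Equation~(\ref{eq:Bethe}) becomes
\beq
k_j=x_j-\frac2N\sum_l\arctan(zk_{jl}).
\label{eq:fixed}
\eeq
For complex $|z|\leq1/100$, the right side is a contraction of the polydisc $\max_j|k_j-x_j|\leq1$.
The solution is thus analytic in $z$ and bounded uniformly in $N$ and $I$.
For every fixed $R$,
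\beq
E_I/N=\sum_{r=0}^RQ_rz^r+O(z^{R+1}),\qquad Q_0=\mu_2.
\label{eq:series}
\eeq

Assign degree $1$ to $x_j$ and degree $s$ to $\mu_s$.
By induction in eq.~(\ref{eq:fixed}), the coefficient of $z^r$ in $k_j$, for $r\geq1$, is an $N$-independent polynomial in these variables of degree at most $r$.
Degree $r$ arises only by inserting $k=x$ into the $r$th Taylor term of the arctangent.
Thus $Q_r$ is a polynomial in the moments of degree at most $r+1$ for $r\geq1$.
The part of $Q_{2m-1}$ of degree $2m$ is
\beq
\frac{2(-1)^m}{2m-1}\,\frac1{N^2}\sum_{j,l}x_{jl}^{2m}
=\frac{4(-1)^m}{2m-1}\,\mu_{2m}+(\text{products of lower moments}).
\label{eq:top}
\eeq

To isolate $\mu_{2m}$ we use Prouhet's construction~\cite{Prouhet}.
Fix $m\geq1$.
Take $2^B$ consecutive admissible quantum numbers in $(N/2,N]$, with $N/8<2^B\leq N/4$, and label them in order by $B$-bit integers.
Choose $2m$ distinct bit positions $b_1,\dots,b_{2m}$, and $\nu$ distinct assignments of the other bits, where $1\leq\nu\leq2^{B-2m}$.
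Among the labels with these assignments, let $I$ occupy those whose chosen bits have an even sum, and $J$ those with an odd sum.
Complete both states with the same further particles: the mirror image of this part of $I$, and a consecutive block centered at zero.

For any function $f$, the difference $\sum_j[f(I_j)-f(J_j)]$ is a sum of $\nu$ finite differences of order $2m$, with steps $2^{b_i}$.
Put $X=\nu\,2^{b_1+\dots+b_{2m}}$.
By the mean value theorem,
\beq
\sum_j(I_j^s-J_j^s)=
\begin{cases}
0,&s<2m,\\
(2m)!\,X,&s=2m,\\
O(XN^{s-2m}),&s>2m.
\end{cases}
\eeq
In particular, both states belong to $\B_0$.
Since $z\leq N^{-\eta}$, we can fix $R$ so large that the remainder in eq.~(\ref{eq:series}) is $o(z^{2m-1}N^{-2m-1})$.
Equations~(\ref{eq:series}) and (\ref{eq:top}) then give, uniformly in our choices,
\beq
|E_I-E_J|=(\gamma_m+o(1))\frac{X}{\lambda_mN^{2m}},\qquad
\lambda_1=1,\quad\lambda_m=c^{2m-1}\ \ (m\geq2),
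\eeq
with constants $\gamma_m>0$.

By raising the bit positions one step at a time, and then doubling $\nu$, we let $X$ run through all powers of two from a constant up to the order $N^{2m+1}$.
So there is a constant $\Gamma_m$ such that, for every
\beq
t\in\big[\Gamma_m\lambda_m/N,\ \lambda_mN^{2m}/\Gamma_m\big],
\label{eq:windows}
\eeq
some pair satisfies $1\leq t|E_I-E_J|\leq3$.
The state $(|I\rangle+|J\rangle)/\sqrt2$ then has $\F(t)\leq\cos^2(1/2)<0.8$.

The intervals (\ref{eq:windows}) for $m=1$ and $m=2$ overlap because $c^3=o(N^3)$.
Later consecutive intervals overlap because $c^2=o(N^{2m+1})$.
Taking finitely many of them, we conclude that \textit{for every $A>0$ and all large $N$,}
\beq
N^\eta\leq c=o(N)\quad\Longrightarrow\quad\text{$\B_0$ has no common recurrence before $N^A$.}
\label{eq:sharp}
\eeq
The first common recurrence of $\B_0$ therefore changes from $O(N^2)$ to superpolynomial at $c\sim N$.

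\section{Generic coupling}
\label{sec:generic}

\subsection{Relations among the Bethe momenta}

We now fix $N$, set $L=1$, and regard the centered momenta as functions of $c>0$.
Take finitely many distinct families and one state from each.
Let $Y^a=\{y_1^a,\dots,y_N^a\}$, viewed as a finite subset of the vector space of real-analytic functions, and let $\chi_a$ be its indicator.

We use the following theorem of Ax~\cite{Ax}.
\textit{If $f_1,\dots,f_n$, $n\geq1$, are holomorphic near a point and linearly independent over $\mathbb Q$ modulo constants, then the field $\mathbb C(f_1,\dots,f_n,e^{f_1},\dots,e^{f_n})$ has transcendence degree at least $n+1$ over $\mathbb C$.}

Choose among the $y_j^a$ a basis $u_1,\dots,u_n$ of their rational span modulo constants.
By eq.~(\ref{eq:diff}), $n\geq1$.
The exponential of eq.~(\ref{eq:Bethe}) is
\beq
e^{iy_j^a}=e^{2\pi i\tilde I_j^a}\prod_{l\neq j}\frac{c-iy_{jl}^a}{c+iy_{jl}^a}.
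\label{eq:exp}
\eeq
Hence $e^{iu_1},\dots,e^{iu_n}$ lie in $\mathbb C(c,u_1,\dots,u_n)$.
Ax's theorem, applied to $iu_1,\dots,iu_n$, shows that
\beq
c,u_1,\dots,u_n\ \text{are algebraically independent over }\mathbb C.
\label{eq:Ax}
\eeq

We may thus treat $c$ and the $u_i$ as indeterminates.
The factors $c+ix$, with $x$ running over the distinct functions $y^a_{jl}$, are then distinct irreducible polynomials, monic in $c$.
An integer combination $\sum_{a,j}m_j^ay_j^a$ is constant exactly when the corresponding product of the expressions (\ref{eq:exp}) is constant.
By unique factorization, this means that every factor $c+ix$ has total exponent zero:
\beq
\sum_{a,j}m_j^ay_j^a=\text{const}
\iff
\sum_{a,j}m_j^a\big[\chi_a(y_j^a+x)-\chi_a(y_j^a-x)\big]=0\ \ \text{for all functions }x.
\label{eq:criterion}
\eeq

\subsection{Independence of the energies}

The key fact is that \textit{a single function $y_{jl}^a$ with $j\neq l$ determines the family $a$.}
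To prove it, call any set $\pm Y^a+f$, with $f$ a real-analytic function, a copy of $Y^a$.
Let $Y$ and $Y'$ be two copies, of the same or of different families, that share two points $v\neq v'$.
Let $g$ be the indicator of $Y$ minus that of $Y'$.

The function $v-v'$ is a momentum difference in both copies, which is an integer relation among the $y_j^a$.
For this relation, eq.~(\ref{eq:criterion}) reads
\beq
g(v+x)-g(v-x)-g(v'+x)+g(v'-x)=0.
\eeq
This form holds also for reflected copies, since reflection reverses the sign of both $m_j^a$ and the bracket in eq.~(\ref{eq:criterion}).
It says that $G(\xi)=g(\xi)+g(v+v'-\xi)$ satisfies $G(v+x)=G(v'+x)$.
A periodic function with finite support vanishes, so
\beq
g(v+v'-\xi)=-g(\xi)\quad\text{for all }\xi.
\label{eq:odd}
\eeq

If the copies share a third point $v''$, then eq.~(\ref{eq:odd}) also holds with $v''$ in place of $v'$.
Then $g$ has the period $v'-v''$, and so $g=0$.
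Thus two copies with three common points coincide.

Now suppose that $Y\neq Y'$, and take $\xi\in Y'\setminus Y$.
Equation~(\ref{eq:odd}) gives $g(v+v'-\xi)=1$, so $\xi$ lies in the reflected copy $v+v'-Y$.
This copy shares $v$, $v'$, and $\xi$ with $Y'$, and hence equals $Y'$.
We have shown that two copies with two common points are equal or are mirror images.

If $y_{jl}^a=y_{j'l'}^b\neq0$, a translate of $Y^b$ shares two points with $Y^a$.
Since both $Y^a$ and $Y^b$ have zero sum, it follows that $Y^b=\pm Y^a$.
Letting $c\to\infty$ gives $\tilde I^b=\pm\tilde I^a$ as sets, so $a=b$.
This proves the key fact.

Consequently, for each $x$, at most one family contributes to the right side of eq.~(\ref{eq:criterion}).
If $\sum_{a,j}m_j^ay_j^a$ is constant, then $\sum_jm_j^ay_j^a$ is constant for each $a$ separately.
The rational spans of the sets $Y^a$, modulo constants, therefore form a direct sum.
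The basis $u_1,\dots,u_n$ splits into disjoint blocks, one for each family, and $U_a$ is a nonconstant polynomial in its own block.
Nonconstant polynomials in disjoint sets of indeterminates are algebraically independent.
By eq.~(\ref{eq:Ax}), \textit{the functions $c$ and $U_a(c)$, with $a$ running over all families, are algebraically independent over $\mathbb C$.}

There are countably many nonzero polynomials in the $U_a$ with coefficients in $\mathbb Q(\pi)$.
Each is a nonzero analytic function of $c$, so its zeros are isolated.
We restore $L$, and call $cL$ \textit{generic} if it avoids this countable set of zeros.

In summary, \textit{for every $N\geq2$ and generic $cL$, the numbers $L^2U_a$ are algebraically independent over $\mathbb Q(\pi)$.}
By eq.~(\ref{eq:internal}), any finitely many integers $n_I$ then satisfy
\beq
\sum_In_IE_I=0\iff
\sum_In_IK_I^2=0\ \text{ and }\ \sum_{I\in a}n_I=0\ \text{ for every family }a,
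\label{eq:resonance}
\eeq
where $K_I=\sum_jI_j$.
The only resonances, of any order, are those forced by Galilean invariance and reflection.

\subsection{Evaluation of the mean recurrence time}

Consider any initial state with finite energy fluctuation $\Delta E>0$.
Let $W$ be the smallest number of families with total weight at least $1/2$.
Let $W'$ be the smallest number of eigenstates with total weight at least $0.99$.
We bound $\Tm$ from below by a concentration argument in the spirit of Ref.~\cite{Riddell}, and from above by the usual pigeonhole argument (see Ref.~\cite{Kotowski}).

Put $\omega=4\pi^2/(NL^2)$.
For generic $cL$, the frequencies $\omega$ and $U_a$ are rationally independent.
By the Kronecker-Weyl theorem, the long-time distribution of $\F$ is that of
\beq
\Big|\sum_aB_a(\varphi)e^{-i\theta_a}\Big|^2,\qquad
B_a(\varphi)=\sum_{I\in a}w_Ie^{-iK_I^2\varphi},
\eeq
where $\varphi$ and the $\theta_a$ are independent uniform angles.
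This holds also for infinitely many families, because $|B_a|\leq w_a=\sum_{I\in a}w_I$ makes the series uniformly convergent.

Order the families by decreasing weight.
The first $W-1$ have total weight below $1/2$.
Each of the others has $w_a\leq1/W$, so $\sum_{a\geq W}w_a^2\leq1/W$.
If $\F\geq0.8$, the sum over $a\geq W$ has modulus at least $0.39$, so its real or imaginary part has modulus at least $1/4$.
At fixed $\varphi$, each part is a sum of independent centered variables bounded by $w_a$.
By Hoeffding's inequality, the fraction of time with $\F\geq0.8$ is therefore at most $4e^{-W/32}$.

The Mandelstam-Tamm inequality gives $|d\F/dt|\leq2\Delta E\sqrt{\F(1-\F)}\leq\Delta E$.
Every recurrence is thus preceded by its own interval of length $0.1/\Delta E$ on which $\F\geq0.8$.
Hence $\limsup n(\tau)/\tau\leq40\Delta E\,e^{-W/32}$.

For the upper bound, suppose that $\F(t_1)\leq1/4$ for some $t_1>0$.
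Divide the torus of the phases of the $W'$ heaviest eigenstates into $64^{W'}$ equal half-open cubes.
The closure of the orbit is a compact group, and one cube has Haar measure at least $64^{-W'}$ in it.
Translate this cube to the origin by one of the group elements it contains.
We see that the times $s$ at which all $W'$ phases are within $2\pi/64$ of zero have lower density at least $64^{-W'}$.

At such a time, $\sqrt{\F(s)}\geq0.99\cos(2\pi/64)-0.01>\cos(\pi/12)$, and so $\F(s)>0.9$.
The triangle inequality for the angle $\arccos\sqrt\F$ gives $\F(s-t_1)\leq\cos^2(\pi/3-\pi/12)=1/2$.
For $s>t_1$, the interval $[s-t_1,s]$ therefore contains a recurrence.
These times $s\leq\tau$ are thus covered by $n(\tau)+1$ intervals of length $t_1$.

Combining the two estimates, we obtain, \textit{for generic $cL$ and any such initial state,}
\beq
\frac{e^{W/32}}{40\,\Delta E}\leq\Tm\leq t_1\,64^{W'}.
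\label{eq:mean}
\eeq
The lower bound does not need $t_1$, and it holds however weak or strong the generic coupling is.
For a state spread over exponentially many families, the polynomial recurrences of Secs.~\ref{sec:weak} and \ref{sec:strong} therefore cannot keep repeating at a polynomial rate.

\subsection{Evaluation of the first recurrence time}

Consider a superposition of finitely many eigenstates from $D\geq3$ families, whose fidelity falls to $1/2$ at some time $t_0$.
Regard its energy differences as functions of $c$, and let $\omega_1,\dots,\omega_r$ be a basis of the additive group they generate.
The $\omega_i$ are rational combinations of $\omega$ and the $U_a$, which are linearly independent over $\mathbb R$.
Hence the $\omega_i$ are also linearly independent over $\mathbb R$.
Moreover, $r=D-1$ if $P^2$ takes one value on the populated states of each family, and $r=D$ otherwise.

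We use the theorem of Kleinbock and Margulis~\cite{Kleinbock}.
\textit{If $1,f_1,\dots,f_n$ are real analytic on an interval and linearly independent over $\mathbb R$, then for almost every $c$ and every $\delta>0$ there is $\kappa>0$ such that $\max_i\|qf_i(c)\|_{\mathbb Z}\geq\kappa q^{-1/n-\delta}$ for all integers $q\geq1$.}
We apply it to the $r-1$ ratios $\omega_i/\omega_1$, $i\geq2$, on each interval where $\omega_1\neq0$.
There are countably many finite sets of eigenstates, so one null set of couplings serves for all initial states.

From
\beq
1-\F(t)=\sum_{I,J}w_Iw_J\big[1-\cos(E_I-E_J)t\big],
\eeq
the quantity $1-\F(t)$ lies between two positive multiples of $\max_i\|\omega_it/2\pi\|_{\mathbb Z}^2$.
The constants depend on the state.
Suppose that $t\geq t_0$ and $\F(t)\geq1-\epsilon$, and let $q$ be the integer nearest to $|\omega_1|t/2\pi$.
For small $\epsilon$ we have $q\geq1$ and $\|q\omega_i/\omega_1\|_{\mathbb Z}=O(\sqrt\epsilon)$.
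The theorem then forces $q\geq\epsilon^{-(r-1)/2+o(1)}$.

Conversely, Dirichlet's theorem gives $q=O(\epsilon^{-(r-1)/2})$ such that $\F(2\pi q/|\omega_1|)\geq1-\epsilon$.
These $q$ tend to infinity as $\epsilon\to0$, because the ratios are irrational, so the corresponding times exceed $t_0$.
Therefore, \textit{for almost every $cL$ and every such initial state,}
\beq
\lim_{\epsilon\to0}\frac{\ln T(\epsilon)}{\ln(1/\epsilon)}=\frac{r-1}{2}.
\label{eq:first}
\eeq

At fixed total momentum the exponent is $(D-2)/2$.
This equals the exponent of the general upper bound of Ref.~\cite{Kotowski} for $D$ levels, which the LL model therefore attains.
For a state that populates all of $\B_0$, the exponent is itself exponential in $N$.

\section{Recurrence time for a thermal initial state}
\label{sec:thermal}

As an example, we take a pure state with weights $w_I=e^{-\beta E_I}/Z(\beta)$ and arbitrary phases.
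A truncated version of this state was used numerically in Ref.~\cite{KM}.
We set $L=N$ and keep $c$ and $\beta>0$ fixed.
For all but countably many $c$, the product $cN$ is generic for every $N$.
Constants below may depend on $c$ and $\beta$, and are uniform for $\beta$ in a compact subset of $(0,\infty)$.

\subsection{Number of populated families}

By eq.~(\ref{eq:Lip}), the ground-state energy satisfies $E_{\rm G}\leq\pi^2N/3$, and
\beq
e^{-\beta E_{\rm G}}\leq Z(\beta)\leq\prod_{x\in\mathbb Z+(N+1)/2}\big(1+e^{-\beta(2\pi x/\ell)^2}\big)=e^{O(N)}.
\eeq
Thus $\langle e^{\beta E/2}\rangle=Z(\beta/2)/Z(\beta)=e^{O(N)}$, which implies $\langle E^2\rangle=O(N^2)$.
Both $\Delta E$ and the entropy $S=\beta\langle E\rangle+\ln Z$ are therefore $O(N)$.

Next, redistribute the top $m$ quantum numbers of the ground state over their own sites and the next $m$ sites.
This gives at least $2^m$ states with $|I-I^{\rm G}|\leq m^{3/2}$.
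By eq.~(\ref{eq:Lip}), their excitation energies are $O(m^{3/2}N^{-1/2})$.
Taking $m/N$ to be a small constant, we find $Ze^{\beta E_{\rm G}}\geq e^{\kappa N}$ for some $\kappa>0$.
Hence $w_I\leq e^{-\kappa N}$ for all $I$, and $S\geq\kappa N$.

The variable $-\ln w_I$ has mean $S$ and standard deviation $\sigma=\beta\Delta E$.
By Chebyshev's inequality, the states with $w_I\geq e^{-S-10\sigma}$ have total weight at least $0.99$, and those with $w_I>e^{-S+3\sigma}$ have total weight at most $1/9$.
Since $\langle P^2\rangle\leq N\langle E\rangle=O(N^2)$, we can also impose $|P|=O(N)$ at a further cost of weight $1/9$.
A unit shift of the quantum numbers changes $P$ by $2\pi$, so each family contains only $O(N)$ such states.
It follows that
\beq
\ln W\geq\max(\kappa N,\,S-3\sigma)-O(\ln N),\qquad \ln W'\leq S+10\sigma.
\label{eq:W}
\eeq

\subsection{Evaluation of the recurrence time}

It remains to find $t_1$.
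The integer shifts of one state have the same internal energy and the momenta $P_0+2\pi n$.
By convergence of Riemann sums, uniformly in $P_0$,
\beq
\lim_{N\to\infty}
\frac{\big|\sum_ne^{-(\beta+it)(P_0+2\pi n)^2/N}\big|}{\sum_ne^{-\beta(P_0+2\pi n)^2/N}}
=\Big(1+\frac{t^2}{\beta^2}\Big)^{-1/4}.
\eeq
Summing over all such sets of states gives $\F(5\beta)\leq26^{-1/2}+o(1)<1/4$.
We may therefore take $t_1=5\beta$.

We now insert eq.~(\ref{eq:W}) into eq.~(\ref{eq:mean}).
\textit{For all but countably many $c$ and every $\beta>0$, there are $\kappa_1,\kappa_2>0$ such that, for large $N$,}
\beq
\exp\big(e^{\kappa_1N}\big)\leq\Tm\leq\exp\big(e^{\kappa_2N}\big),\qquad
\ln\ln\Tm=S+O(\beta\Delta E+\ln N).
\label{eq:thermal}
\eeq

The term $\beta\Delta E$ is the square root of the heat capacity.
For any $0<\beta_1<\beta_2$, we have $\int_{\beta_1}^{\beta_2}(\Delta E)^2d\beta=\langle E\rangle_{\beta_1}-\langle E\rangle_{\beta_2}=O(N)$.
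Hence $\ln\ln\Tm=S\,[1+O(N^{-1/3})]$ for all $\beta$ in this interval outside a set of measure $O(N^{-1/3})$.
In this sense, the estimate $\Tm\sim\exp(e^S)$, proposed for nonintegrable systems~\cite{Venuti}, holds for the LL model.

\section{Conclusion}

We have proved polynomial, state-independent recurrences of the LL model at weak and strong coupling, and located the sharp strong-coupling threshold $c/\rho\sim N$ at zero total momentum.
For all but countably many couplings, we have determined every resonance of the spectrum.
Integrability produces none beyond those of Galilean and reflection symmetry.
As a result, thermal states have a double-exponential mean recurrence time, and for almost every coupling the first recurrence time attains the largest exponent that these symmetries allow.

Some questions remain open.
At the fixed threshold $0.9$, our double-exponential bound concerns the mean recurrence time, whereas eq.~(\ref{eq:first}) describes the first recurrence only as $\epsilon\to0$ at fixed $N$.
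The proof does not decide whether a given numerical value of $cL$ is generic.
We have also not shown that the weak-coupling conditions, or the exponent $7/3$ in eq.~(\ref{eq:allK}), are optimal.

\end{document}
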